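\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Del}{Del}
\DeclareMathOperator{\Wrap}{Wrap}
\newcommand{\R}{\mathbb{R}}

\title{Coning Cycles onto Wrap Complexes:\\
A Direct Proof of a Theorem of Bauer and Roll}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a one-paragraph proof of the theorem of Bauer and Roll that the
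lexicographically minimal cycles of a Delaunay complex lie in the Wrap complex of the
same radius. The original proof passes through matrix reduction and algebraic gradient
flows. We show instead that a cycle which leaves the Wrap complex becomes smaller when
the boundary of a single cone is subtracted. The argument covers every generalized
discrete Morse function, and it allows simplices of equal value to be ordered
arbitrarily.
\end{abstract}

\section{Introduction}

A common way to recover a shape from a finite sample is to select a subcomplex of the
Delaunay triangulation. Edelsbrunner's \emph{Wrap complex}~\cite{Ede03} makes this
selection by following a flow on the simplices. Bauer and Edelsbrunner~\cite{BE17}
described it in terms of the gradient of the Delaunay radius function, using a
generalization~\cite{Fre09} of Forman's discrete Morse theory~\cite{For98}. A
homological alternative, developed by Cohen-Steiner, Lieutier, and
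Vuillamy~\cite{CLV22}, orders the simplices and selects the \emph{lexicographically
minimal cycle} of a homology class.

Bauer and Roll~\cite{BR24} related the two methods by proving that the minimal cycles
lie in the Wrap complex. Their proof, the only one known to us, starts by reducing the
filtration boundary matrix and changing the basis of the chain complex, so that the
persistence pairs become an algebraic gradient. It identifies the minimal cycles with
the cycles fixed by the flow of this gradient, and transfers this invariance to a
subgradient of apparent pairs and back to the simplicial basis. It concludes with
Forman's description of the invariant chains by the stabilized flow, and with the fact
that this subgradient refines the gradient of the radius
function~\cite[Lemma~9]{BR22}.

\subparagraph*{Contributions}
We derive the theorem directly from the definitions, using none of these steps. We say
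that a total order on simplices \emph{refines} a function $f$ if $f(\sigma)<f(\tau)$
implies $\sigma<\tau$. Coefficients lie in an arbitrary field.

\begin{thmx}\label{thm:A}
Let $X\subset\R^d$ be finite and in general position, and order the Delaunay simplices
in any way that refines the Delaunay radius function $r_X$. For every $r\in\R$, the
lexicographically minimal cycle of each class in $H_*(\Del_r(X))$ is supported on
$\Wrap_r(X)$.
\end{thmx}

The main theorem of~\cite{BR24} is the case in which ties are broken by dimension and
then lexicographically. Its version for generalized discrete Morse
functions~\cite[Section~5]{BR24} is likewise contained in Theorem~\ref{thm:general}.

The idea is visible in the plane. An edge of $\Del_r(X)$ outside $\Wrap_r(X)$ is the
long side of an obtuse triangle with the same value of $r_X$, and a cycle using that
edge becomes smaller when it is rerouted along the two other sides. In general, we take
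a highest gradient interval in which the cycle leaves the Wrap complex, and reroute the
part of the cycle in that interval through one vertex (Proposition~\ref{prop:main}).
The only tool is the textbook formula for the boundary of a cone~\cite[\S8]{Mun84}. The
rerouting move itself is not new: on cycles it is one step of Forman's
flow~\cite{For98} for a vertex refinement~\cite[Section~2]{BE17} of a single interval.
Our observation is that one such step, made at the right interval, already contradicts
minimality.

The application to persistent homology given in~\cite{BR24} follows as well; see
Section~\ref{sec:persistence} for the terminology and a more detailed statement.

\begin{corx}\label{cor:B}
For $X$ as above, let $(\sigma,\tau)$ be a persistence pair of a simplexwise refinement
of the Delaunay filtration, with $r=r_X(\sigma)<r_X(\tau)$. Then the column $R_\tau$ of
the totally reduced boundary matrix is supported on $\Wrap_r(X)$.
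\end{corx}

The interpretation of matrix reduction as a gradient flow is a separate contribution
of~\cite{BR24}, which we neither use nor reprove.

\section{Preliminaries}

Throughout, $K$ is a finite abstract simplicial complex, whose simplices are nonempty
sets. The \emph{support} $\supp c$ of a chain $c\in C_n(K)$ consists of the simplices
with nonzero coefficient. We call these the \emph{simplices of $c$}, and say that $c$
is \emph{supported on} any set containing them.

Let $v$ be a vertex of a simplex $\phi\in K$, and let $c$ be a chain supported on the
faces of $\phi$. The \emph{cone} $v*c$, again supported on the faces of $\phi$, is
defined linearly by $v*[w_0,\dots,w_n]=[v,w_0,\dots,w_n]$, which is zero if $v$ is one
of the $w_i$. Expanding the boundary gives
\begin{equation}\label{eq:cone}
  \partial(v*c)=c-v*\partial c .
\end{equation}
For a $0$-chain $c=\sum\lambda_iw_i$, the term $v*\partial c$ stands for
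$(\sum\lambda_i)\,v$.

\subsection{Lexicographic optimality}

Fix a total order on $K$. The following notion is that of~\cite{CLV22,BR24}.

\begin{definition}
For $c,c'\in C_n(K)$, write $c'\sqsubset c$ if their supports differ and the largest
simplex lying in exactly one of them lies in $\supp c$. The chain $c$ is
\emph{lexicographically minimal} in $K$ if no $e\in C_{n+1}(K)$ satisfies
$c+\partial e\sqsubset c$.
\end{definition}

Every homology class contains a minimal cycle, because the possible supports form a
finite totally ordered set. It contains only one. Indeed, if $z\ne z'$ are homologous,
then the largest simplex of the boundary $z-z'$ occurs in $z$ or in $z'$, and
cancelling it with a multiple of $z-z'$ makes that cycle smaller.

\subsection{Discrete Morse theory and descending complexes}

For simplices $\rho\subseteq\phi$, the \emph{interval} $[\rho,\phi]$ is the set of all
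$\sigma$ with $\rho\subseteq\sigma\subseteq\phi$.

\begin{definition}[\cite{Fre09,BE17}]\label{def:morse}
A \emph{generalized discrete Morse function} is a function $f\colon K\to\R$ that admits
a partition of $K$ into intervals such that $\sigma\subseteq\tau$ implies
$f(\sigma)\le f(\tau)$, with equality exactly when $\sigma$ and $\tau$ lie in the same
interval. An interval $[\rho,\phi]$ of the partition is \emph{regular} if
$\rho\ne\phi$. Otherwise, its only simplex is \emph{critical}.
\end{definition}

From now on, ``interval'' refers to this partition, and $f(I)$ is the common value of
$f$ on an interval $I$. The sublevel sets $S_r(f)=\{\sigma\mid f(\sigma)\le r\}$ and
$S^<_r(f)=\{\sigma\mid f(\sigma)<r\}$ are subcomplexes and unions of intervals, so $f$
restricts to a generalized discrete Morse function on each of them.

\begin{definition}[\cite{BE17,BR24}]\label{def:desc}
The \emph{descending complex} $D_r(f)$ is the smallest subcomplex of $S_r(f)$ that is a
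union of intervals and contains all critical simplices of $S_r(f)$.
\end{definition}

Equivalently, one starts with the critical simplices of $S_r(f)$ and keeps adding every
interval that contains a face of a simplex already present. This is the description by
down sets used in~\cite[Section~3]{BR24}.

\begin{example}\label{ex:del}
Let $X\subset\R^d$ be finite and in general position. The \emph{Delaunay radius
function} $r_X$ sends a Delaunay simplex to the radius of its smallest empty
circumsphere. It is a generalized discrete Morse function~\cite[Corollary~4.6]{BE17},
and the \emph{Delaunay} and \emph{Wrap complexes} are $\Del_r(X)=S_r(r_X)$ and
$\Wrap_r(X)=D_r(r_X)$. This property of $r_X$, which is already needed to define the
Wrap complex, is the only geometric fact we use.
\end{example}

\section{Relating minimal chains and discrete gradients}\label{sec:main}

Let $f\colon K\to\R$ be a generalized discrete Morse function, and fix any total order
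on $K$ that refines $f$. The whole argument is contained in the following proposition,
which applies in particular to cycles.

\begin{proposition}\label{prop:main}
Let $L\subseteq K$ be a subcomplex such that $K\setminus L$ is a union of regular
intervals. If a chain $z$ is lexicographically minimal in $K$ and $\partial z$ is
supported on $L$, then $z$ is supported on $L$.
\end{proposition}

\begin{proof}
Suppose not. Among the intervals in $K\setminus L$ that meet $\supp z$, choose
$I=[\rho,\phi]$ with $f(I)$ maximal, and pick a vertex $v\in\phi\setminus\rho$. Write
$z=c+c'$, where $c$ collects the terms whose simplices contain $\rho$. These simplices
lie outside $L$, since $\rho$ does, so their value is at most $f(I)$; being cofaces of
$\rho$, they must lie in $I$. Thus $c$ is a nonzero chain supported on $I$,
and~\eqref{eq:cone} gives
\[
  z':=z-\partial(v*c)=c'+v*\partial c .
\]
No simplex of $\partial z$ or of $c'$ contains $\rho$, and hence no simplex of
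$\partial c=\partial z-\partial c'$ does. As $v\notin\rho$, the same holds for
$v*\partial c$. The simplices of $v*\partial c$ are therefore faces of $\phi$ outside
$I$, and so their value is less than $f(I)$. Passing from $z$ to $z'$ thus deletes the
simplices of $c$ and otherwise affects only smaller simplices. Hence $z'\sqsubset z$,
contradicting minimality.
\end{proof}

Theorem~\ref{thm:A} is the case $f=r_X$ of the next statement, by
Example~\ref{ex:del}.

\begin{theorem}\label{thm:general}
For every $r\in\R$, the lexicographically minimal cycle of each class in $H_*(S_r(f))$
is supported on $D_r(f)$.
\end{theorem}

\begin{proof}
By Definition~\ref{def:desc}, the complement of the subcomplex $D_r(f)$ in $S_r(f)$ is
a union of regular intervals. Apply Proposition~\ref{prop:main} to this pair of
complexes.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{prop:main} involves no division. It is therefore valid
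with coefficients in any abelian group, where a class may have several minimal cycles.
All of them are supported on $D_r(f)$.
\end{remark}

\section{Persistent homology and descending complexes}\label{sec:persistence}

The proof of the main theorem is complete, and we turn to its consequence for
persistence. Suppose that the order on $K$ refines $f$ and also places every simplex
after its proper faces. The simplices preceding $\tau$ then form a subcomplex
$K_{<\tau}$.

We index matrices by the ordered simplices and read their columns as chains. The
\emph{pivot} of a nonzero chain is its largest simplex. A \emph{totally reduced boundary
matrix} is a product $R=\partial\cdot U$, with $U$ degree-preserving and upper
triangular with unit diagonal, such that the pivot of a nonzero column of $R$ occurs in
no later column. Exhaustive reduction produces such a matrix~\cite{EO20,CLV22,BR24}. If
$R_\tau\ne0$ has pivot $\sigma$, then $(\sigma,\tau)$ is a \emph{persistence pair}.

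The first part of the following statement contains Corollary~\ref{cor:B}. Its deduction
from Theorem~\ref{thm:general} follows~\cite[Section~5]{BR24}, and the link between
total reduction and minimality is from~\cite{CLV22}.

\begin{corollary}\label{cor:general}
Let $(\sigma,\tau)$ be a persistence pair with $r=f(\sigma)<s=f(\tau)$.
\begin{enumerate}
\item The column $R_\tau$ is the lexicographically minimal cycle of $[\partial\tau]$ in
$K_{<\tau}$, and it is supported on $D_r(f)$.
\item If no critical simplex of value $s$ precedes $\tau$, then $R_\tau$ is also the
lexicographically minimal cycle of $[\partial\tau]$ in $S^<_s(f)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The chain $U_\tau-\tau$ is supported on $K_{<\tau}$, so $R_\tau$ is homologous to
$\partial\tau$ there. The boundaries of $K_{<\tau}$ are spanned by the nonzero columns
before $R_\tau$, whose pivots are distinct. The pivot of a nonzero boundary $b$ is thus
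one of these pivots. It does not occur in $R_\tau$, and so $R_\tau\sqsubset R_\tau+b$.
Hence $R_\tau$ is minimal in $K_{<\tau}$ and is not a boundary there. It remains
minimal in the subcomplexes $S_r(f)\subseteq S^<_s(f)$, which support it because its
pivot is $\sigma$. Theorem~\ref{thm:general} now gives the first claim.

For the second claim, it remains to show that $R_\tau$ and $\partial\tau$ are
homologous in $S^<_s(f)$. Among the chains of $S_s(f)$ with boundary $R_\tau$, choose
$e$ with lexicographically smallest support. Since $U_\tau$ is a candidate,
$e=\lambda\tau+e'$ with $e'$ supported on $K_{<\tau}$. In $H_*(K_{<\tau})$ we have
$0\ne[R_\tau]=\lambda[\partial\tau]=\lambda[R_\tau]$, so $\lambda=1$. Let $L$ be the
subcomplex formed by $S^<_s(f)$ and the critical simplices of value $s$.
Proposition~\ref{prop:main}, applied in $S_s(f)$, shows that $e$ is supported on $L$.
By the hypothesis, $e'$ is then supported on $S^<_s(f)$, and
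$\partial\tau=R_\tau-\partial e'$ finishes the proof.
\end{proof}

\begin{remark}
The hypothesis in the second part is not stated in the corresponding corollary
of~\cite{BR24}, but it cannot be omitted. Take $x_1=(-2,0)$, $x_2=(2,0)$, $x_3=(0,1)$,
in this order. The edges $[x_1,x_3]<[x_2,x_3]$ are both critical, with Delaunay radius
$s=\sqrt5/2$. For $\tau=[x_2,x_3]$ we get $R_\tau=x_1-x_2$ and $\partial\tau=x_3-x_2$.
These cycles are not homologous in $S^<_s(r_X)$, which consists of three vertices. The
conclusion about the support of $R_\tau$ is unaffected by such ties.
\end{remark}

\appendix

\section{Apparent pairs and minimal cycles}

The proof in~\cite[Section~5]{BR24} yields slightly more than the theorem it proves:
for the order used there, the minimal cycles lie in a subcomplex of $D_r(f)$ whose
complement in $S_r(f)$ is a union of apparent pairs. In this appendix, which is not
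used above, we show that Proposition~\ref{prop:main} covers this as well.

Order $K$ so that every simplex comes after its proper faces. A pair $(\sigma,\tau)$ is
\emph{apparent} if $\sigma$ is the largest facet of $\tau$ and $\tau$ is the smallest
cofacet of $\sigma$. Distinct apparent pairs are disjoint~\cite[Lemma~3.5]{Bau21}. The
function $g$ below is a variant of the one in the proof of that lemma.

\begin{corollary}
If $L\subseteq K$ is a subcomplex and $K\setminus L$ is a union of apparent pairs, then
every lexicographically minimal $n$-cycle of $K$ is supported on $L$.
\end{corollary}

\begin{proof}
Let $p(\sigma)$ be the position of $\sigma$ in the order. On both members of an
apparent pair $(\sigma,\tau)$, let $g$ take the value $p(\tau)$ if $\dim\tau\le n$, and
$p(\sigma)$ otherwise. On all other simplices, let $g=p$. Suppose that $\alpha$ is a
facet of $\beta$ and $(\alpha,\beta)$ is not apparent. If $\dim\beta\le n$, then
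$g(\alpha)<p(\beta)\le g(\beta)$, since a cofacet paired with $\alpha$ precedes
$\beta$. If $\dim\beta>n$, then $g(\alpha)\le p(\alpha)<g(\beta)$, since a facet paired
with $\beta$ follows $\alpha$. Thus $g$ satisfies Definition~\ref{def:morse}, with the
apparent pairs as its regular intervals. As $g=p$ on $n$-simplices, any order refining
$g$ has the same minimal $n$-cycles as the given one, and Proposition~\ref{prop:main}
applies.
\end{proof}

\end{document}
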